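\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newcommand{\cofN}{\mathrm{cof}(\mathcal{N})}

\begin{document}

\title{Covering a profinite group by few translates of a compact nullset:
a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\'ert proved that, consistently, each infinite profinite group is the union
of fewer than continuum many translates of a single closed nullset. We give a
short proof in which his probabilistic construction is replaced by one count
of cosets.
\end{abstract}

Let $G$ be an infinite profinite group with normalised Haar measure $\mu$. A
cover of $G$ by translates of a nullset must be uncountable, so under the
continuum hypothesis it has at least continuum many members. Ab\'ert \cite{Ab}
showed that in other models of set theory fewer translates suffice, even for a
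closed nullset.

\begin{theorem}[Ab\'ert]
\label{cover}
The following is consistent with ZFC. In every infinite profinite group $G$
there is a closed set $X$ with $\mu(X)=0$ such that $G$ is the union of fewer
than $2^{\aleph_0}$ left translates of $X$.
\end{theorem}

The purpose of this note is to simplify the proof. Our set $X$ is obtained by
deleting a prescribed number of cosets at each level of a chain of subgroups,
and any choice of the deleted cosets works.

The corresponding result for the real line was proved by Elekes and Stepr\=ans
\cite{ES}, using a nullset of Erd\H{o}s and Kakutani. Elekes and T\'oth
\cite{ET} treated locally compact Abelian groups and Lie groups, and reduced
the general locally compact problem to the profinite one. Ab\'ert's solution
halves the measure at every level. For this he needs a subset of a finite
group that has density at most $1/2$ and contains a translate of every
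$k$-element set. He builds it from random subsets with the help of Chernoff's
inequality, and then proves a lemma for passing through group extensions.

Halving is more than the problem requires. Since the harmonic series diverges,
it is enough to delete a proportion of about $1/n$ at level $n$, and then
counting shows that $n$ points can be moved off the deleted part. This idea is
taken from Elekes and T\'oth \cite[Lemma 2.8, Theorems 2.11 and 2.12]{ET}, who
use it coordinatewise in direct products of finite groups and, keeping track
of carried digits, in the $p$-adic integers. Our observation is that no
coordinates are needed. If equally many subcosets are deleted from each coset,
the count works in every profinite group, however its extensions are twisted.
The reduction to thin sets and the level-by-level choice of the translation
follow \cite{Ab}.

Let $G=N_0>N_1>N_2>\ldots$ be open normal subgroups of $G$. Call a set
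$Y\subseteq G$ \emph{thin} if it meets at most $n$ cosets of $N_n$ for every
$n\geq 1$. We shall use chains satisfying
\begin{equation}
\label{index}
|N_{n-1}:N_n|>n \qquad (n\geq 1).
\end{equation}
Every infinite profinite group has such a chain. Indeed, $N_{n-1}$ is
infinite, so we may pick $n+1$ of its elements, take an open normal subgroup
$M$ of $G$ modulo which they are distinct, and put $N_n=M\cap N_{n-1}$. The
following statement therefore contains the group theoretic result
\cite[Theorem 3]{Ab} behind Theorem \ref{cover}.

\begin{theorem}
\label{thin}
For every chain satisfying (\ref{index}) there is a closed set $X\subseteq G$
with $\mu(X)=0$ such that each thin set $Y$ satisfies $gY\subseteq X$ for some
$g\in G$.
\end{theorem}

\noindent \textbf{Proof. }Put $m_n=|N_{n-1}:N_n|$ and let $d_n$ be the largest
integer with $nd_n<m_n$. By (\ref{index}) we have $d_n\geq 1$, so
\begin{equation*}
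nd_n<m_n\leq n(d_n+1)\leq 2nd_n.
\end{equation*}

Set $X_0=G$. Suppose that $X_{n-1}$ has been defined and is a union of
$N_{n-1}$-cosets. Each of these splits into $m_n$ cosets of $N_n$. Delete any
$d_n$ of them from each, and let $X_n$ be what remains. The set
$X=\bigcap_n X_n$ is closed, and
\begin{equation*}
\mu(X)=\prod_{n\geq 1}\left(1-\frac{d_n}{m_n}\right)
\leq\prod_{n\geq 1}\left(1-\frac{1}{2n}\right)=0.
\end{equation*}

Let $Y$ be thin. We choose $C_0\supseteq C_1\supseteq\ldots$ such that $C_n$
is a coset of $N_n$ and $C_nY\subseteq X_n$, beginning with $C_0=G$. Suppose
that $C_{n-1}$ has been chosen. The candidates for $C_n$ are the $m_n$ cosets
$D$ of $N_n$ inside $C_{n-1}$.

Say that $y\in Y$ \emph{rules out} $D$ if $Dy\not\subseteq X_n$. As $D$ runs
through the candidates, $Dy$ runs once through the $N_n$-cosets inside
$C_{n-1}y$. The latter is an $N_{n-1}$-coset contained in $X_{n-1}$, so $y$
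rules out exactly $d_n$ candidates. By normality, $Dy$ depends on $y$ only
through $yN_n$, and $Y$ meets at most $n$ cosets of $N_n$. Hence at most
$nd_n<m_n$ candidates are ruled out in total, and any other one serves as
$C_n$.

By compactness there is an element $g\in\bigcap_n C_n$. Then
$gY\subseteq X_n$ for all $n$, that is, $gY\subseteq X$. $\square$

\bigskip

It remains to cover $G$ by few thin sets. Here we use the same standard set
theory as \cite{ES,ET,Ab}. Let $\cofN$ be the least size of a family of
Lebesgue nullsets such that every Lebesgue nullset lies in a member of the
family.

\begin{itemize}
\item[(a)] If $A_1,A_2,\ldots$ are countable sets, then $\prod_n A_n$ is the
union of at most $\cofN$ \emph{slaloms}, that is, sets $\prod_n S_n$ with
$S_n\subseteq A_n$ and $|S_n|\leq n$. This is a form of Bartoszy\'nski's
characterisation of $\cofN$ \cite[Theorem 2.3.9]{BJ}; for this version see
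\cite[Lemma 2.10]{ET}.

\item[(b)] The inequality $\cofN<2^{\aleph_0}$ is consistent with ZFC. It
holds, for example, in the Sacks model; see \cite{BJ}.
\end{itemize}

\noindent \textbf{Proof of Theorem \ref{cover}. }By (b) we may assume
$\cofN<2^{\aleph_0}$. Given $G$, choose a chain satisfying (\ref{index}) and
take $X$ from Theorem \ref{thin}. By (a), at most $\cofN$ slaloms cover
$\prod_{n\geq 1}G/N_n$. Their preimages under the map
$x\mapsto(xN_n)_{n\geq 1}$ are thin and cover $G$. Each of these preimages
lies in a translate $g^{-1}X$, so at most $\cofN$ left translates of $X$ cover
$G$. $\square$

\bigskip

\noindent \textbf{Remark. }Without assuming $\cofN<2^{\aleph_0}$, the argument
shows in ZFC that $\cofN$ translates suffice. This is the hypothesis of
\cite[Theorem 3.1]{ET}, which extends the conclusion to all infinite compact
groups. The random construction in \cite{Ab} also bounds the least size of a
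subset of a finite group containing a translate of every $k$-element set. Our
argument does not recover that estimate, and shows that Theorems \ref{cover}
and \ref{thin} do not need it.

\end{document}
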